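\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\uu}{\mathfrak u}
\newcommand{\el}{\mathfrak l}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf All Dimensions of Automorphism Groups\medskip\\ of Hyperbolic Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
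For every $n$ we find all integers that occur as the dimension of the group of holomorphic automorphisms of a connected $n$-dimensional Kobayashi-hyperbolic manifold. We also find all values that are attained by only finitely many manifolds and classify these manifolds: each is a product of balls and at most one Lie ball, of dimension $3$, $5$ or $8$. Neither homogeneity nor completeness is assumed, and there is no restriction on the dimension of the group.
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

The holomorphic automorphisms of a connected Kobayashi-hyperbolic manifold $M$ form a Lie group $\Aut(M)$ that acts properly on $M$. We write $d(M)$ for its dimension and $n$ for the complex dimension of $M$. By theorems of Kaup and Kobayashi \cite{Ka}, \cite{Ko}, the largest possible value of $d(M)$ is $n^2+2n$, and it characterizes the ball $B^n$. Isaev and Krantz \cite{IKra} discovered that for $n\ge2$ the next value is $n^2+2$, which characterizes $B^{n-1}\times B^1$, and that $n^2+1$ occurs only for the 3-dimensional Siegel space. Isaev then listed the manifolds with $d(M)=n^2$ and $d(M)=n^2-1$ in \cite{I1}, \cite{I2}, \cite{I3}. Both lists are infinite.

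As explained in \cite{I2}, such lists cannot be expected for all pairs $(n,d(M))$, because the pair $(2,2)$ is already realized by generic Reinhardt domains. The results in the literature on values below $n^2-1$ concern special classes: Reinhardt domains \cite{GIK}, and homogeneous manifolds with $n^2-8\le d(M)\le n^2-2$ (see \cite{I4}, \cite{I5}, \cite{I6}, \cite{He}). Two questions lie behind all this work. Which integers occur as $d(M)$? And which of them determine $M$, at least up to finitely many possibilities? We answer both questions for all $n$ and all values of $d(M)$.

For $n\ge0$ let $\DD_n$ be the set of all integers
\begin{equation}\label{defD}
\sum_{i=1}^s(m_i^2+2m_i)+10a+t\qquad\text{with}\qquad \sum_{i=1}^s m_i+3a+t\le n,
\end{equation}
where $s,a,t\ge0$ and $m_i\ge1$ are integers.

\begin{theorem}\label{values}\sl Let $n\ge1$. A connected hyperbolic manifold $M$ of dimension $n$ with $d(M)=d$ exists if and only if $d\in\DD_n$. Every such value is attained by a bounded pseudoconvex domain in $\CC^n$.
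\end{theorem}

In other words, every hyperbolic manifold has the same pair $(n,d(M))$ as some product of balls, plane domains and 3-dimensional Siegel spaces. It follows that about $\frac{4\sqrt2}{3}n^{3/2}$ integers between $0$ and $n^2+2n$ are omitted, the least of them being $n^2-(2\sqrt2+o(1))n^{3/2}$ (see Proposition \ref{asymp}).

For $k\ge3$ let
$$
T_k:=\left\{z\in\CC^k:\ \im z_k>\sqrt{(\im z_1)^2+\dots+(\im z_{k-1})^2}\right\}
$$
be the tube realization of the Lie ball. We have $d(T_k)=(k+1)(k+2)/2$, and $T_3$ is the Siegel space mentioned above. Below, $[a,b]$ denotes an interval of integers, and sets of integers are added elementwise.

\begin{theorem}\label{rigid}\sl Let $n\ge1$ and $d\in\DD_n$.
\smallskip

\noindent (i) If $d\notin\DD_{n-1}+[0,1]$, then every connected hyperbolic manifold $M$ of dimension $n$ with $d(M)=d$ is holomorphically equivalent to
\begin{equation}\label{list}
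B^{m_1}\times\dots\times B^{m_s}\quad\text{or}\quad B^{m_1}\times\dots\times B^{m_s}\times T_k,\quad k\in\{3,5,8\},
\end{equation}
where $s\ge0$. In particular, there are only finitely many such manifolds.
\smallskip

\noindent (ii) If $d\in\DD_{n-1}+[0,1]$, there is a continuum of pairwise non-equivalent bounded domains $M\subset\CC^n$ with $d(M)=d$.
\end{theorem}

Since $d(M)$ is additive on the products (\ref{list}), part (i) is a complete classification for each pair $(n,d)$ to which it applies. The characterizations in \cite{Ka}, \cite{Ko}, \cite{IKra} are the cases $d>n^2$. Our third theorem says exactly how small the complex tangent spaces of the orbits can be for a given value of $d(M)$.

\begin{theorem}\label{orbits}\sl Let $1\le j\le n$. There exists a connected hyperbolic manifold $M$ of dimension $n$ with $d(M)=d$, in which some orbit of maximal dimension has $CR$-dimension at most $n-j$, if and only if $d\in\DD_{n-j}+[0,j]$.
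\end{theorem}

The case $j=2$ locates the obstruction to classification pointed out in \cite{I2}. If $d\in\DD_{n-2}+[0,2]$, the pair $(n,d)$ is realized by the products of a fixed domain with all bounded domains $\Omega\subset\CC^2$ having a given $d(\Omega)\le2$. For any other $d$, either $M$ is homogeneous or its orbits of maximal dimension are real or complex hypersurfaces, as in \cite{I1}, \cite{I2}, \cite{I3}. We do not attempt to list the manifolds in case (ii) of Theorem \ref{rigid}.

The proofs are arranged as follows. Section \ref{isotropy} contains the main geometric step: whenever an isotropy subgroup contains $SU_m$ or $Sp_{m/2}$ acting in the standard way, it contains $U_m$ (see Proposition \ref{hidden}). One instance of this was found in \cite{I2} by classifying real hypersurface orbits and gluing them together. We construct the additional automorphisms directly, for orbits of any codimension. The rest of the isotropy subgroup is then estimated by means of minimal dimensions of representations, as in \cite{IKra}. Separating large classical factors from a small remainder is also the idea behind Mann's gap theorems for compact transformation groups and isometry groups \cite{M1}, \cite{M2}.

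In Section \ref{arith} we study the sets $\DD_n$. Non-homogeneous manifolds are treated in Section \ref{nonhom} (see Proposition \ref{nonhomprop}) and homogeneous ones in Section \ref{hom} (see Proposition \ref{homprop}). In Section \ref{examples} we construct the examples that finish the proofs and tabulate the answer for $n\le8$.

\section{Isotropy Subalgebras}\label{isotropy}

Throughout, $M$ is a connected hyperbolic manifold of dimension $n$, $G(M)$ is the identity component of $\Aut(M)$, and $\g$ is its Lie algebra. The elements of $\g$ correspond to the holomorphic vector fields on $M$ whose flows exist for all real times. The $G(M)$-orbit $O(p)$ of a point $p$ is a closed submanifold. The isotropy subgroup $I_p$ is compact, and by Bochner's theorem it acts linearly in suitable holomorphic coordinates near $p$.

We fix an $I_p$-invariant Hermitian product on $T_p(M)$ and identify the Lie algebra of $I_p$ with a subalgebra $\h_p\subset\uu(T_p(M))$. For a complex subspace $V\subset T_p(M)$, operators on $V$ are extended by zero on $V^\perp$. We call a subalgebra $\el\subset\uu(V)$ {\it standard on $V$} if $m:=\dim V\ge2$ and, in some orthonormal basis of $V$, it is either $\mathfrak{su}_m$ or the compact symplectic algebra $\mathfrak{sp}_{m/2}$.

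\begin{proposition}\label{hidden}\sl If $\h_p$ contains a subalgebra $\el$ that is standard on $V$, then $\uu(V)\subset\h_p$.
\end{proposition}

\noindent{\bf Proof:} Let $L\subset I_p$ be the compact connected subgroup with Lie algebra $\el$. The algebra $\el^{\CC}=\el+i\el$ is either $\mathfrak{sl}(V)$ or the algebra of operators preserving a complex symplectic form $\sigma$ on $V$. For $v\in V\setminus\{0\}$ set $\s_v:=\{A\in\el^{\CC}:Av=0\}$. Since $L$ is transitive on spheres in $V$, we have
\begin{equation}\label{sphere}
\el v=\uu(V)v,\qquad \el v+\RR v=V,\qquad \el^{\CC}v=V.
\end{equation}
In particular, $\s_v$ has codimension $m$ in $\el^{\CC}$. Moreover,
\begin{equation}\label{move}
v\in\s_vu\quad\text{for every } u\in V\setminus\CC v.
\end{equation}
Indeed, for $\mathfrak{sl}(V)$ one can use the operator $\varphi(\cdot)v$, where $\varphi$ is a linear form with $\varphi(v)=0$, $\varphi(u)=1$. In the symplectic case, if $\sigma(v,u)\ne0$, one uses a multiple of $\sigma(v,\cdot)v$. If $\sigma(v,u)=0$, one uses $\sigma(a,\cdot)v+\sigma(v,\cdot)a$, where $\sigma(a,v)=0$, $\sigma(a,u)=1$.

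By (\ref{move}), the holomorphic map $[v]\mapsto\s_v$ from $\PP(V)$ into the Grassmannian of codimension $m$ subspaces of $\el^{\CC}$ is injective. Being $L$-equivariant, it has constant rank. Hence it is an isomorphism onto a compact complex submanifold $\Sigma$.

For $A\in\el$ let $X_A$ be the corresponding holomorphic vector field on $M$, and extend $A\mapsto X_A$ to $\el^{\CC}$ by complex linearity. In Bochner coordinates $(z,w)\in V\oplus V^\perp$ near $p$ we have $X_A(z,w)=(Az,0)$. For $x\in M$ consider the subalgebra
$$
\q_x:=\{A\in\el^{\CC}:X_A(x)=0\}.
$$
If $x=(z,w)$ is close to $p$ and $z\ne0$, then $\q_x=\s_z$. By the uniqueness theorem, $\q_x$ has codimension at most $m$ for all $x$, and the set $M'$ where the codimension equals $m$ is the complement of a proper analytic subset. Thus $M'$ is connected and dense. The map $x\mapsto\q_x$ is holomorphic on $M'$ and takes an open subset into $\Sigma$, hence it takes all of $M'$ into $\Sigma$. We obtain a holomorphic map $\pi:M'\to\PP(V)$ such that $\q_x=\s_v$ whenever $\pi(x)=[v]$.

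We claim that $L$ fixes every point $x\in M\setminus M'$. Since $M'$ is dense and $\Sigma$ is compact, $\q_x$ contains some $\s_v$, and the inclusion is strict. The subspace $\q_xv\subset V$ is therefore non-zero. It is $\s_v$-invariant, because $ACv=[A,C]v$ for $A\in\s_v$, $C\in\q_x$. By (\ref{move}) it contains $v$, and then (\ref{sphere}) gives $\el+\q_x=\el^{\CC}$. This means that the tangent space to the orbit $Lx$ at $x$ is complex, so $Lx$ is a compact complex submanifold. The fields $X_A$ have complex flows on it, and their trajectories are entire curves in $M$. By hyperbolicity these are constant, which proves the claim.

Near each of its fixed points the semisimple group $L$ acts linearly and non-trivially. Hence $M\setminus M'$ has complex codimension at least 2.

Now fix $B\in\uu(V)$. For $x\in M'$ with $\pi(x)=[v]$, choose $A\in\el^{\CC}$ such that $Av=Bv$, and set
$$
Y(x):=X_A(x).
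$$
This does not depend on the choices, since $\q_x=\s_v$. Locally $v$ and $A$ can be chosen to depend holomorphically on $x$. Thus $Y$ is a holomorphic vector field on $M'$, and it extends holomorphically to $M$. Near $p$ we have $Y(z,w)=(Bz,0)$.

By (\ref{sphere}), at each point of $M'$ one can take $A\in\el$. So $Y$ is tangent to the $L$-orbits in $M'$. These are compact, and therefore the trajectories of $Y$ starting in $M'$ exist for all real times. If $x\notin M'$, consider the square of an $L$-invariant Hermitian norm in Bochner coordinates centered at $x$. Its derivative along $Y$ vanishes on a dense set, hence identically, and so $Y(x)=0$. Thus $Y$ generates a one-parameter subgroup of $I_p$, and $B\in\h_p$.\qed

\begin{remark}\rm If $n\ge3$, $d(M)=n^2-1$ and $O(p)$ is a real hypersurface, then $\h_p=\mathfrak{su}_{n-1}$ by Proposition 1.1 of \cite{I2}. Proposition \ref{hidden} shows that this is impossible, which is the result of Section 2 of \cite{I2}.
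\end{remark}

We can now describe $\h_p$ as precisely as we will need.

\begin{proposition}\label{decomp}\sl Let $p\in M$, and let $F\subset T_p(M)$ be the subspace annihilated by $\h_p$. There are decompositions, the first of which is orthogonal,
$$
T_p(M)=V_1\oplus\dots\oplus V_s\oplus U\oplus F,\qquad
\h_p=\uu(V_1)\oplus\dots\oplus\uu(V_s)\oplus\h_0,
$$
where $s\ge0$, $\h_0\subset\uu(U)$, and for $r:=\dim U$ we have either $r=0$, or $r\ge2$ and $\dim\h_0\le r(r-1)/2+1$.
\end{proposition}

\noindent{\bf Proof:} Choose a maximal family of mutually orthogonal non-zero $\h_p$-invariant complex subspaces $V_i$ with $\uu(V_i)\subset\h_p$. Let $U$ be the orthogonal complement to $F\oplus\bigoplus V_i$, and set $\h_0:=\h_p\cap\uu(U)$. This gives both decompositions. If $r=1$, then $\h_0=\uu(U)$, contrary to maximality. Further, no ideal of $\h_0$ is standard on a subspace $V\subset U$. Indeed, such a $V$ would be $\h_p$-invariant, and by Proposition \ref{hidden} it could be added to the family.

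Let $r\ge2$, and split $U$ into an orthogonal sum of irreducible $\h_0$-modules $U_1,\dots,U_N$ of dimensions $r_1,\dots,r_N$. The algebra $\h_0$ is the sum of its center, which has dimension at most $N$, and of simple ideals.

Let $\h_{(a)}$ be the sum of the simple ideals that act non-trivially on $U_a$ only. We claim that
\begin{equation}\label{single}
\dim\h_{(a)}\le r_a(r_a-1)/2.
\end{equation}
If at least two simple ideals of $\h_0$ act non-trivially on $U_a$, then $U_a$ is a tensor product with factors of dimensions $x,y\ge2$. In this case $r_a=xy\ge4$ and
$$
\dim\h_{(a)}\le x^2+y^2-2\le r_a^2/4+2\le r_a(r_a-1)/2.
$$
Otherwise $\h_{(a)}$ is either zero, or is simple, irreducible and not standard on $U_a$. The following table gives, for each compact simple Lie algebra, the least dimension $\mu$ of a non-trivial irreducible complex representation whose image is not standard (see e.g. \cite{OV}).
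$$
\begin{array}{l|c|c}
\text{algebra}&\text{dimension}&\mu\\ \hline
\mathfrak{su}_2,\ \mathfrak{su}_3&3,\ 8&3,\ 6\\
\mathfrak{su}_l,\ l\ge4&l^2-1&l(l-1)/2\\
\mathfrak{sp}_l,\ l\ge2&2l^2+l&2l^2-l-1\\
\mathfrak{so}_l,\ l\ge7&l(l-1)/2&l\\
\g_2,\ \mathfrak f_4,\ \mathfrak e_6,\ \mathfrak e_7,\ \mathfrak e_8&14,\ 52,\ 78,\ 133,\ 248&7,\ 26,\ 27,\ 56,\ 248
\end{array}
$$
In every case the dimension is at most $\mu(\mu-1)/2$, and (\ref{single}) follows.

Assign each of the remaining simple ideals to one pair $a<b$ such that it acts non-trivially on both $U_a$ and $U_b$. The sum of the ideals assigned to this pair embeds both in $\mathfrak{su}(U_a)$ and in $\mathfrak{su}(U_b)$, so its dimension is at most $r_ar_b-1$. Hence
$$
\dim\h_0\le N+\sum_a\frac{r_a(r_a-1)}2+\sum_{a<b}(r_ar_b-1)=\frac{r(r-1)}2+N-\frac{N(N-1)}2.
$$
Since $N-N(N-1)/2\le1$, the proposition follows.\qed

\section{The Sets $\DD_n$}\label{arith}

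Put
$$
b_m:=m^2+2m,\qquad \lambda_k:=\frac{(k+1)(k+2)}2,\qquad \EE_j:=\DD_j+[0,1],
$$
and let $h_j$ be the largest integer such that $[0,h_j]\subset\EE_j$. It is immediate from (\ref{defD}) that
\begin{equation}\label{add}
\DD_i+\DD_j\subset\DD_{i+j},\quad \DD_i+\EE_j\subset\EE_{i+j},\quad [0,j]\subset\DD_j,\quad \EE_j\subset\DD_{j+1}.
\end{equation}

\begin{proposition}\label{intervals}\sl ${}$

\noindent (i) We have $h_0=1$, $h_1=4$, and $h_j\ge\lambda_j+2$ for all $j\ge2$.

\noindent (ii) For $k\ge3$ we have $\lambda_k\in\DD_k$. If $k\ne3,5,8$, then $\lambda_k\in\EE_{k-1}$.
\end{proposition}

\noindent{\bf Proof:} The values of $h_0$ and $h_1$ come from $\DD_0=\{0\}$ and $\DD_1=\{0,1,3\}$. By (\ref{add}), the set $\EE_j$ contains $[0,h_{j-1}]$ and the intervals $[b_m,b_m+h_{j-m}]$ for $1\le m\le j$. Using the indicated values of $m$, we successively obtain the following bounds.
$$
\begin{array}{c|cccccccccccc}
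j&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
m&1,2&2&2,3&3,4&4&4,5&5,6&6&6,7&7,8&8,9&9\\
h_j\ge&9&12&19&28&33&44&57&60&75&92&111&118
\end{array}
$$
They prove (i) for $j\le13$. We now show by induction the stronger inequality
\begin{equation}\label{strong}
h_j\ge\lambda_{j+1}\quad\text{for } j\ge14.
\end{equation}
Suppose that $0\le x\le\lambda_{j+1}$ and $x\notin\EE_j$. Choose $m$ with $b_m\le x<b_{m+1}$, and set $i:=j-m$. Since $118<x<b_{j-1}$, we have $2\le i<j$. As $x-b_m\notin\EE_i$, the inductive hypothesis gives
$$
\lambda_i+3\le h_i+1\le x-b_m\le2m+2.
$$
In particular, $b_m+\lambda_i+3\le\lambda_{m+i+1}$, which simplifies to $m(m-2i-1)\le2i-2$. Thus $m\le2i+1$. It follows that $h_i\le4i+3$, and also that $i\ge5$, because $14\le j\le3i+1$. However, $h_5\ge28>23$, and $\lambda_i+2>4i+3$ for $i\ge6$. This contradiction proves (\ref{strong}) and (i).

The table and (\ref{strong}) yield $\lambda_k\in\EE_{k-1}$ for $k=6,9,12,13$ and for $k\ge15$. For $k=4,7,10,11,14$ this inclusion follows from
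$$
\lambda_4=b_3,\quad\lambda_7=b_5+1,\quad\lambda_{10}=b_7+b_1,\quad\lambda_{11}=b_7+b_3,\quad\lambda_{14}=b_{10}.
$$
Finally, $\lambda_3=10\in\DD_3$, $\lambda_5=b_3+2b_1\in\DD_5$ and $\lambda_8=b_5+10\in\DD_8$.\qed

The next proposition is not used in the proofs of the theorems. Related estimates for sums of squares of the parts of a partition appear in \cite{GIK}.

\begin{proposition}\label{asymp}\sl The set $[0,b_n]\setminus\DD_n$ has $\left(\frac{4\sqrt2}3+o(1)\right)n^{3/2}$ elements, and its least element is $n^2-(2\sqrt2+o(1))n^{3/2}$.
\end{proposition}

\noindent{\bf Proof:} Let $\gamma_n$ be the least element. Then $\gamma_n>h_{n-1}\ge n^2/2$. Split $[0,b_n-1]$ into the blocks $[b_m,b_m+2m+2]$, $0\le m<n$, and set $i:=n-m$. Since $b_m+\DD_i\subset\DD_n$, a block contains at most $\max(0,2m+3-\gamma_i)$ omitted values. In particular, it contains none if $i\ge2\sqrt n+1$, and therefore $\gamma_n=(1+o(1))n^2$.

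Let $n$ be large and $i<2\sqrt n+1$. Suppose that $x\in\DD_n$ lies in the corresponding block, and let $m'\le m$ be the largest of the numbers $m_1,\dots,m_s$ in a representation (\ref{defD}) of $x$, with $m'=0$ if $s=0$. If $m'<n/2$, then $x\le n(n/2+2)<b_m$, which is impossible. Hence $m'\ge n/2$, and $x\le b_{m'}+b_{n-m'}\le b_m+b_i$. So the block contains at least $2m+2-b_i$ omitted values.

Both $2m+3-\gamma_i$ and $2m+2-b_i$ equal $2n-i^2+o(n)$, uniformly for $i<2\sqrt n+1$. Summation over $i$ gives $\left(\frac23+o(1)\right)(2n)^{3/2}$ omitted values, and the lowest block containing one has $i=(1+o(1))\sqrt{2n}$.\qed

\section{The Non-Homogeneous Case}\label{nonhom}

Since orbits are closed, a non-homogeneous manifold has no open orbit. The following proposition therefore applies to every such manifold.

\begin{proposition}\label{nonhomprop}\sl Let $O(p)$ be an orbit of maximal dimension in $M$, and suppose that its $CR$-dimension is $n-c$ with $c\ge1$. Then $d(M)\in\DD_{n-j}+[0,j]$ for $1\le j\le c$. In particular, $d(M)\in\EE_{n-1}$.
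\end{proposition}

\noindent{\bf Proof:} Let $T:=T_p(O(p))$. We have $\dim_{\CC}(T\cap iT)=n-c$ and $\dim_{\CC}(T+iT)\le n$. Hence $\dim_{\RR}T=2(n-c)+t$ with $0\le t\le c$.

By the slice theorem for proper actions \cite{Pa}, the stabilizer in $I_p$ of any vector in $T_p(M)/T$ is the isotropy subgroup of a point of $M$. Since $\dim I_p$ is minimal, $\h_p$ acts trivially on $T_p(M)/T$. Thus the images of all elements of $\h_p$ lie in $T$. These images are complex subspaces and span $F^\perp$. In the notation of Proposition \ref{decomp} we therefore have
$$
V_1\oplus\dots\oplus V_s\oplus U\subset T\cap iT.
$$
Set $m_i:=\dim V_i$ and $k:=n-c-\sum m_i$, so that $k\ge r$. Then
\begin{equation}\label{count}
d(M)=\dim\h_p+\dim T=\sum_{i=1}^sb_{m_i}+e+t,\qquad e:=2k+\dim\h_0.
\end{equation}
If $k\le1$, then $\h_0=0$ and $e=2k$. If $k\ge2$, then $e\le2k+k(k-1)/2+1=\lambda_k$. In all cases $e\le h_k-1$ by Proposition \ref{intervals}. Consequently,
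$$
e+t\in[0,h_k]+[0,c-1]\subset\DD_k+[0,c].
$$
Now (\ref{add}) and (\ref{count}) give $d(M)\in\DD_{n-c}+[0,c]\subset\DD_{n-j}+[0,j]$.\qed

\section{The Homogeneous Case}\label{hom}

The goal of this section is the following proposition.

\begin{proposition}\label{homprop}\sl If $M$ is homogeneous, then either $d(M)\in\EE_{n-1}$, or $M$ is holomorphically equivalent to one of the products (\ref{list}). In both cases $d(M)\in\DD_n$.
\end{proposition}

We rely on three known theorems. By Nakajima's theorem \cite{N}, a homogeneous hyperbolic manifold is equivalent to a Siegel domain of the second kind; in particular, it is simply connected and equivalent to a bounded domain. By Hano's theorem \cite{Ha}, a bounded domain with a transitive connected unimodular Lie group of automorphisms is symmetric. By H. Cartan's theorem (see Chapter 5 of \cite{Na}), $G(M_1\times M_2)=G(M_1)\times G(M_2)$ for any bounded domains $M_1$, $M_2$.

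First we exclude one type of isotropy that cannot be handled by counting dimensions.

\begin{lemma}\label{line}\sl If $M$ is homogeneous, then in Proposition \ref{decomp} one cannot have both $U=0$ and $\dim F=1$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{line}:} Assume the contrary, so that $\h:=\h_p=\bigoplus\uu(V_j)$. We identify $T_p(M)$ with an $\h$-invariant complement to $\h$ in $\g$, and denote its complex structure by $J$. Thus
$$
\g=\h\oplus V_1\oplus\dots\oplus V_s\oplus F.
$$
No non-zero $J$-invariant subspace of this complement is an abelian subalgebra. Indeed, on such a subspace $u\mapsto\exp(u)p$ would be a non-constant holomorphic map into $M$.

The center of $\h$ acts trivially on $\h\oplus F$. On the complexification of $V_j$ it has weights $\pm\varepsilon_j$, where the $\varepsilon_j$ are linearly independent. Hence
$$
[V_j,V_l]=0\ \ (j\ne l),\qquad[V_j,V_j]\subset\h\oplus F,\qquad[F,V_j]\subset V_j.
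$$
The centralizer $\mathfrak z$ of $\h$ in $\g$ is the sum of $F$ and the center of $\h$. By Schur's lemma, each $Y\in\mathfrak z$ acts on $V_j$ by a complex scalar $\mu_j(Y)$. The elements for which all $\mu_j(Y)$ are real form a complement to the center of $\h$ in $\mathfrak z$, and this complement contains $[\mathfrak z,\mathfrak z]$. We take it as our copy of $F$ in $\g$.

Then $F$ is a 2-dimensional real subalgebra, and it is not abelian. We can choose $X$ spanning $[F,F]$ so that $A:=JX$ satisfies $[A,X]=X$. Clearly, $\mu_j(X)=0$. The operator $\operatorname{ad}A$ is zero on $\h\oplus\RR A$ and has eigenvalue 1 on $\RR X$. It acts on the non-zero space $[V_j,V_j]$ by $2\mu_j(A)$. Therefore $\mu_j(A)\in\{0,1/2\}$.

Let $V'$ and $V''$ be the sums of the $V_j$ with $\mu_j(A)=1/2$ and $\mu_j(A)=0$, respectively, and let $\h=\h'\oplus\h''$ be the corresponding splitting. We have $[V',V']\subset\RR X$. The space $[V'',V'']$ lies in $\h\oplus\RR A$ and commutes with $X$ and $V'$, hence it lies in $\h''$. Thus $\g$ is the direct sum of the ideals
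$$
\h'\ltimes\s\quad\text{and}\quad\h''\oplus V'',\qquad\text{where }\s:=F\oplus V'.
$$
As $M$ is simply connected, the isotropy subgroup of $p$ in the universal cover of $G(M)$ is connected. Since $J$ preserves $\s$ and $V''$, the complex manifold $M$ splits as $M'\times M''$, where $M'$ is the simply connected group with Lie algebra $\s$ and left-invariant complex structure $J$.

Let $\omega$ be the K\"ahler form of the Bergman metric of $M$, scaled so that $\omega(X,JX)=1$ at $p$. The identity $d\omega(A,u,v)=0$ for $u,v\in V'$ reads $\omega(u,v)+\omega([u,v],A)=0$. Hence the brackets in $\s$ are
$$
[A,X]=X,\quad[A,u]=u/2,\quad[X,u]=0,\quad[u,v]=-\omega(u,v)X.
$$
Choosing an orthonormal basis in $V'$, we see that the pair $(\s,J)$ is determined up to isomorphism by $m:=\dim_{\CC}V'$ (it is an elementary $j$-algebra in the sense of \cite{PS}).

On the other hand, the Heisenberg translations and the dilations generate a simply transitive group on $\{(z,w)\in\CC^m\times\CC:\im w>|z|^2\}$. With base point $(0,i)$, its Lie algebra has a splitting of the same kind that satisfies the first three relations and $[V',V']\subset\RR X$. The fourth relation then follows as above. Therefore $M'$ is equivalent to $B^{m+1}$. The rotations of this ball about the base point belong to $I_p$ and act non-trivially on $F$, which is a contradiction.\qed

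\noindent{\bf Proof of Proposition \ref{homprop}:} Suppose first that $M$ is not symmetric. We use the notation of Proposition \ref{decomp}. The linear form $Y\mapsto\operatorname{tr}\operatorname{ad}Y$ on $\g$ vanishes on $[\g,\g]$ and on $\h_p$. If $F=0$, then $\g=\h_p+[\h_p,\g]$, so $G(M)$ is unimodular, contrary to Hano's theorem. Thus $F\ne0$.

Set $m_i:=\dim V_i$ and $k:=n-\sum m_i$. Then $k\ge r+1$, and $k\ge2$ by Lemma \ref{line}. We have
$$
d(M)=\sum_{i=1}^sb_{m_i}+e,\qquad e:=2k+\dim\h_0.
$$
If $k=2$, then $r=0$ and $e=4=h_1$. If $k\ge3$, Propositions \ref{decomp} and \ref{intervals} give
$$
e\le2k+\frac{(k-1)(k-2)}2+1=\lambda_{k-1}+2\le h_{k-1}.
$$
Hence $e\in\EE_{k-1}$, and $d(M)\in\EE_{n-1}$ by (\ref{add}).

It remains to consider bounded symmetric domains. We call such a domain $N$, of dimension $k$, {\it ordinary} if $d(N)\in\EE_{k-1}$. By Proposition \ref{intervals}, the domains $T_k$ with $k\ne3,5,8$ are ordinary, and so is every $N$ with
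\begin{equation}\label{small}
k\ge3,\qquad d(N)\le k(k+1)/2+2.
\end{equation}
By \'E. Cartan's classification (see \cite{S}), the pairs $(k,d(N))$ for the irreducible domains other than balls and Lie balls are
$$
\begin{array}{ll}
\left(xy,\ (x+y)^2-1\right),&2\le x\le y,\ y\ge3,\\
\left(x(x-1)/2,\ x(2x-1)\right),&x\ge5,\\
\left(x(x+1)/2,\ x(2x+1)\right),&x\ge3,\\
(16,78),\quad(27,133).
\end{array}
$$
In the first series $d(N)\le k^2/4+2k+3$, which implies (\ref{small}) for $k\ge7$. The only other pair in this series is $(6,24)$, and $24\in\EE_5$. In the remaining lines, either the pair is $(6,21)$, or $k\ge10$ and $d(N)\le5k$, so (\ref{small}) holds. All these domains are therefore ordinary.

It follows that $d(N)\in\DD_{\dim N}$ for every irreducible $N$, and hence for every symmetric $N$. By (\ref{add}), a symmetric domain with an ordinary factor is ordinary. Finally, $T_x\times T_y$ satisfies (\ref{small}), since for this product the inequality reduces to $x+y\le xy$. A symmetric domain that is not ordinary is thus one of the products (\ref{list}).\qed

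\section{Examples}\label{examples}

We now show that the restrictions obtained above are the only ones.

\begin{proposition}\label{realize}\sl Let $n\ge1$, $0\le j\le n$ and $d\in\DD_{n-j}+[0,j]$. Then there is a bounded pseudoconvex domain $M\subset\CC^n$ with $d(M)=d$, all of whose orbits have $CR$-dimension at most $n-j$. If $j\ge1$, there is a continuum of pairwise non-equivalent such domains.
\end{proposition}

\noindent{\bf Proof:} An annulus has a 1-dimensional automorphism group, and a triply connected plane domain has a finite one. Given a representation (\ref{defD}), take the product of the balls $B^{m_i}$, of $a$ copies of the 3-dimensional Lie ball, of $t$ annuli, and of as many bounded triply connected domains as are needed to reach the required dimension. By H. Cartan's theorem, every element of $\DD_{n-j}$ is realized in this way by a bounded pseudoconvex domain $P\subset\CC^{n-j}$.

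Now set $M:=P\times S_1\times\dots\times S_j$, where each $S_l$ is an annulus or a bounded triply connected domain. Every value in $d(P)+[0,j]$ is obtained by a suitable choice. The $G(M)$-orbits are products of orbits in $P$ with circles and points, so their $CR$-dimension is at most $n-j$.

Let $j\ge1$. To each free homotopy class of closed curves in $M$ assign the infimum of the Kobayashi lengths of its members. The resulting numbers form a countable set that is a biholomorphic invariant of $M$. Since $S_1$ is a holomorphic retract of $M$, this set contains the lengths of the closed geodesics of the Poincar\'e metric of $S_1$. Both among annuli and among triply connected domains, one can choose $S_1$ with a closed geodesic of any prescribed positive length. Hence a continuum of equivalence classes occurs.\qed

Theorems \ref{values} and \ref{rigid} now follow from Propositions \ref{nonhomprop}, \ref{homprop} and \ref{realize} (with $j=0$ and $j=1$, respectively). Theorem \ref{orbits} follows from Propositions \ref{nonhomprop} and \ref{realize}.

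For $n\le8$ the values of $d(M)$ are as follows.
\begin{center}
\begin{tabular}{c|l|l}
$n$&infinitely many manifolds&finitely many manifolds\\ \hline
1&0, 1&3\\
2&0--4&6, 8\\
3&0--9&10, 11, 15\\
4&0--12, 15, 16&13, 14, 18, 24\\
5&0--19, 24, 25&21, 23, 27, 35\\
6&0--28, 35, 36&30, 32, 38, 48\\
7&0--33, 35--39, 48, 49&34, 41, 43, 51, 63\\
8&0--44, 48--52, 63, 64&45, 46, 54, 56, 66, 80
\end{tabular}
\end{center}
For instance, $B^4\times T_3$ is the only 7-dimensional hyperbolic manifold with $d(M)=34$, although each of the values 33 and 35 is attained by a continuum of manifolds. In dimension 8 there are exactly two manifolds with $d(M)=45$, namely $B^5\times T_3$ and $T_8$, and there are none with $d(M)=47$.

\end{document}
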